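# A Short Proof for Differentially Private Low-Rank Factorization in Turnstile Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rank-$k$ factorization of an $m\times n$ matrix $A$, with $m\le n$, has multiplicative error $\alpha$ and additive error $\gamma$ if its product $M$ satisfies
$$\|A-M\|_F\le(1+\alpha)\|A-[A]_k\|_F+\gamma,$$
where $[A]_k$ is a best rank-$k$ approximation. Upadhyay showed that such a factorization can be released with differential privacy from a linear sketch of size $\widetilde O(nk/\alpha)$. We give a short proof of this theorem through a different algorithm. Privacy follows from one use of the Gaussian mechanism. Accuracy follows from three operator-norm estimates and an elementary lemma on the truncated SVD. The same proof covers the stronger of Upadhyay's two privacy notions and gives $\gamma=O(\sqrt{kn\log(1/\delta)}/\varepsilon)$, independent of $\alpha$.

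**Keywords.** Low-rank approximation, differential privacy, linear sketches.

## 1 Introduction

Low-rank factorizations are routinely computed from matrices that hold personal data, change over time, and are too large to store. Write $\Delta_k(A)=\|A-[A]_k\|_F$.

**Problem 1.** Given $A\in\mathbb R^{m\times n}$, find $\widetilde U$ and $\widetilde V$ with $k$ orthonormal columns each, and a nonnegative diagonal $\widetilde\Sigma$, such that with probability at least $9/10$,
$$\|A-\widetilde U\widetilde\Sigma\widetilde V^{\mathsf T}\|_F\le(1+\alpha)\Delta_k(A)+\gamma .$$

**Definition 1** ([DR14]). An algorithm $\mathfrak M$ is *$(\varepsilon,\delta)$-differentially private* if $\Pr[\mathfrak M(A)\in\mathcal O]\le e^\varepsilon\Pr[\mathfrak M(A')\in\mathcal O]+\delta$ for all neighbors $A,A'$ and all events $\mathcal O$.

Upadhyay [Upa16] uses two neighbor relations. Under $\mathsf{Priv}_1$, the difference $A-A'$ is $uv^{\mathsf T}$ for unit vectors $u,v$. Under $\mathsf{Priv}_2$, it is any matrix of Frobenius norm at most $1$. Privacy under $\mathsf{Priv}_2$ implies privacy under $\mathsf{Priv}_1$.

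Throughout, $k\le m\le n$ (transpose if necessary) and $0<\alpha<1$. We take $0<\varepsilon<1$ and $0<\delta<1/2$, the usual range for the Gaussian mechanism, on which [Upa16] also relies. The number of nonzero entries of $A$ is $\mathsf{nn}(A)$.

### 1.1 Private Factorization of a Streamed Matrix

In a *turnstile stream*, $A$ starts at zero and each update adds a real number to one entry. Any linear sketch can be maintained in this model. The main theorem of [Upa16] gives a linear-sketch algorithm with the following guarantees.

**Theorem 2** ([Upa16, Theorem 5]). *Let $\eta=\max\{k,1/\alpha\}$, $L=\log(k/\delta)$, and*
$$\sigma_{\min}=\Theta\Big(\varepsilon^{-1}\log^{3/2}(1/\delta)\sqrt{\tfrac{1+\alpha}{1-\alpha}\,\eta L/\alpha}\Big).$$
*Problem 1 can be solved with*

1. *$(3\varepsilon,3\delta)$-differential privacy under $\mathsf{Priv}_1$;*
2. *additive error $\gamma=O\big(\sigma_{\min}\sqrt m+\varepsilon^{-1}\sqrt{kn\log(1/\delta)}\big)$;*
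3. *space $O((m+n)\eta L/\alpha)$;*
4. *time $O\big(\mathsf{nn}(A)\log(1/\delta)+(m^2+n\eta)\eta L^2/\alpha^2+\eta^3L^3/\alpha^5\big)$, given the matrix $A$.*

The original proof pads $A$ with a multiple of the identity, so that one sketch is private without added noise. This requires a comparison of Gaussian densities with different covariances, and it causes the term $\sigma_{\min}\sqrt m$. The accuracy analysis then passes through several sketched and rank-constrained regression problems.

> **Question 1.** Can Theorem 2 be obtained by simply adding the same Gaussian noise to every sketch?

**Our Results.** It can. Theorem 3 in Section 2 implies all four parts of Theorem 2. It also implies both parts of the informal streaming statement [Upa16, Theorem 2], which are proved there by two separate algorithms.

#### 1.1.1 Comparison With Previous Works

| | Privacy | Additive error | Space |
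|---|---|---|---|
| [Upa16, Thm. 2(1)] | $\mathsf{Priv}_1$ | $(\sqrt{mk/\alpha}+\sqrt{kn})/\varepsilon$ | $nk/\alpha$ |
| [Upa16, Thm. 2(2)] | $\mathsf{Priv}_2$ | $(\sqrt{mk}/\alpha+\sqrt{kn})/\varepsilon$ | $(n+m/\alpha)k/\alpha$ |
| Theorem 3 | $\mathsf{Priv}_2$ | $\sqrt{kn}/\varepsilon$ | $nk/\alpha$ |

*Table 1: Bounds for $k\ge1/\alpha$, up to logarithmic factors.*

Our proof needs no padding, density comparison, privacy composition theorem, affine embedding, or rank-constrained regression formula. It uses no lemma of [Upa16]. Apart from textbook facts, it quotes one result, a standard embedding theorem for sparse random matrices (Theorem 5). That theorem replaces the Clarkson–Woodruff embedding theorems quoted in [Upa16].

The algorithm of [Upa16] also stores a $v\times v$ sketch with $v=\Theta(\eta L/\alpha^2)$. This fits in the stated space only when $n=\Omega(\eta L/\alpha^3)$. We need no such condition.

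#### 1.1.2 Optimality and Scope

For constant $\varepsilon$, our additive error is within $O(\sqrt{\log(1/\delta)})$ of the $\Omega(\sqrt{kn})$ lower bound of Hardt and Roth [HR12].

We do not revisit the continual-release, local-privacy, or lower-bound results of [Upa16]. The running times we match are those of its Theorems 2 and 5. We make no claim about the variant in its streaming appendix, which lists a separate initialization cost in place of the $m^2$ term.

## 2 A Low Space Differentially Private Algorithm Under $\mathsf{Priv}_2$

A *CountSketch* with $b$ rows has independent columns, each holding one uniform sign in a uniformly chosen row. Let $\mathcal D(s,b)$ be the distribution of $s$ independent such matrices, stacked vertically and scaled by $1/\sqrt s$ [KN14]. A sample has $sb$ rows and $s$ nonzero entries per column.

For large absolute constants $c_1,c_2$, set
$$r=\lceil c_1/\sqrt\alpha\rceil,\qquad t=r^2k,\qquad s=\lceil c_2\ln(t/\delta)\rceil,\qquad \ell=st,\qquad \rho=10\sqrt{\ln(3/\delta)}/\varepsilon .$$
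All noise matrices $N,N_1,N_2,N_3$ have independent $\mathcal N(0,\rho^2)$ entries. If $m\le\ell$, the whole matrix fits in memory, so we maintain $A+N$ and output the SVD of $[A+N]_k$. Otherwise we use Figure 1.

> **Initialization.** Independently draw $S_1,S_2\sim\mathcal D(s,t)$ and
> $$S_3\sim\begin{cases}\mathcal D(rs,\,t/r)&\text{if } n\le r^2m\quad\text{(option I)},\\ \mathcal D(s,\,r^2t)&\text{otherwise}\quad\text{(option II)}.\end{cases}$$
>
> **Update rule.** Starting from $Z_i=N_i$, maintain
> $$Z_1=S_1A+N_1,\qquad Z_2=AS_2^{\mathsf T}+N_2,\qquad Z_3=AS_3^{\mathsf T}+N_3 .$$
>
> **Computing the factorization.**
> 1. Let $V\in\mathbb R^{n\times t}$ hold the top $t$ right singular vectors of $Z_1$. Put $W_2=S_2V$ and $W_3=S_3V$.
> 2. Compute $B_0=Z_2(W_2^{\mathsf T})^\dagger$.
> 3. Compute $B_1=B_0+(Z_3-B_0W_3^{\mathsf T})W_3$.
> 4. Compute the SVD $[B_1]_k=U'\Sigma'V'^{\mathsf T}$ and output $U'$, $\Sigma'$, $VV'$.

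*Figure 1: Private low-rank factorization.*

**Theorem 3.** *Let $\lambda=\log(k/(\alpha\delta))$. The algorithm above has the following properties.*

1. *It is $(\varepsilon,\delta)$-differentially private under $\mathsf{Priv}_2$.*
2. *It solves Problem 1 with $\gamma=O\big(\varepsilon^{-1}\sqrt{kn\log(1/\delta)}\big)$.*
3. *It uses space $O(nk\lambda/\alpha)$.*
4. *Each update takes time $O(\lambda/\sqrt\alpha)$. On a stream that lists the nonzero entries of $A$ in any order, the total time is*
$$O\big(\mathsf{nn}(A)\lambda+m^2\lambda/\alpha^{3/2}+nk^2\lambda^2/\alpha^2\big).$$
*If $A$ is given as a sparse matrix, readable by rows and by columns, then $\mathsf{nn}(A)\lambda$ can be replaced by $\mathsf{nn}(A)\log(1/\delta)$ while keeping parts 1–3.*

*If option II is used for all $m,n$, then parts 1 and 2 still hold. The space is then $O((n+m/\alpha)k\lambda/\alpha)$ and the time is $O(\mathsf{nn}(A)\lambda+(n+m/\alpha)k^2\lambda^2/\alpha^2)$.*

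Since $k\log(1/\alpha)\le k\log k+k\log(\eta/k)\le k\log k+\eta$, we have $k\lambda=O(\eta L)$. So Theorem 3 implies Theorem 2 term by term. To approximate $(A\ \ 0)$, as [Upa16] does, append $m$ zero rows to $\widetilde V$. For $k\ge1/\alpha$, the two streaming time bounds also give those of [Upa16, Theorem 2].

*Proof idea.* Every error is measured against the single scale
$$\theta=\Delta_k(A)/\sqrt t+\rho\sqrt n .$$
Projecting the rows of $A$ onto $V$ loses $O(\theta)$ in operator norm, and $B_0$ estimates $AV$ to within $O(\theta)$. Step 3 removes the bias of this estimate, so the error of $B_1$ is smaller still on any fixed pair of low-dimensional subspaces. Lemma 9 shows that only one such pair matters to first order when we truncate. The squared error is therefore $\Delta_k(A)^2+O(k\theta^2)$, which gives part 2.

**Roadmap to Appendices.** Appendix A credits earlier work, and Appendix B fixes notation. Appendix C contains the tools. Appendix D proves Theorem 3.

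## A Related Work

The closest work is [Upa16], which builds on the non-private algorithm of Boutsidis, Woodruff and Zhong [BWZ16]. We know of no later proof of its main theorem. Our privacy argument follows the idea of its $\mathsf{Priv}_2$ algorithm, which calibrates noise to the sensitivity of the sketch. Random projection followed by Gaussian noise appears earlier in [KKMM13].

Steps 1 and 2 of Figure 1 follow the standard one-pass scheme [WLRT08, CW09, TYUC17]. Their analysis is a noisy version of operator-norm arguments in [HMT11, CNW16]. Step 3 is a one-step debiasing correction, of the kind used in low-rank inference [CFMY19]. Converting an operator-norm residual into relative Frobenius error is familiar from Frequent Directions [GLPW16].

Truncation of a perturbed matrix was studied by Achlioptas and McSherry [AM07] and by Du, Wang and Singh [DWS17]. Treating the singular values near $\sigma_{k+1}$ separately is an idea from the gap-free analyses of [MM15, DWS17]. We have not seen Lemma 9 or its proof elsewhere. Lemma 7 is standard, and we prove it for completeness.

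## B Notations and Preliminaries

We write $\|X\|$ for the operator norm, $X^\dagger$ for the pseudo-inverse, and $\langle X,Y\rangle=\operatorname{tr}(X^{\mathsf T}Y)$. The notation $x\lesssim y$ means $x\le cy$ for an absolute constant $c$ that does not depend on $c_1$. Space counts stored numbers, and time counts arithmetic operations.

We use two more unitarily invariant norms:
$$\|X\|_{(k)}=\|[X]_k\|_F,\qquad \nu(X)=\big(\|X\|^2+\|X\|_F^2/t\big)^{1/2}.$$
Note that $\|X\|_{(k)}\le\sqrt k\,\|X\|$, and that $\nu(X)\le\sqrt2\,\|X\|$ when $X$ has rank at most $t$. Von Neumann's trace inequality gives
$$\langle X,D\rangle\le\sqrt2\,\|X\|_{(k)}\|D\|_F\qquad\text{if }\operatorname{rank}D\le2k. \tag{1}$$

## C Basic Results Used in This Paper

### C.1 Quoted Results

**Theorem 4** (Gaussian mechanism [DR14, Theorem A.1]). *Let $\varepsilon,\delta'\in(0,1)$, $\|x-x'\|_2\le\kappa$, and $\rho>\kappa\sqrt{2\ln(1.25/\delta')}/\varepsilon$. If $g\sim\mathcal N(0,\rho^2I)$, then $\Pr[x+g\in\mathcal O]\le e^\varepsilon\Pr[x'+g\in\mathcal O]+\delta'$ for every event $\mathcal O$.*

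**Theorem 5** (Sparse embeddings [Coh16], in the form of [CNW16, Section 2.1]). *There is an absolute constant $c$ with the following property. Let $d\ge1$ and $0<\xi<1/2$. Let $S\sim\mathcal D(s,b)$ with $sb\ge cd\log(2d)/\xi^2$ and $s\ge c\log(2d)/\xi$. For fixed $X,Y$, with probability at least $0.999$,*
$$\|X^{\mathsf T}(S^{\mathsf T}S-I)Y\|\le\xi\,\big(\|X\|^2+\|X\|_F^2/d\big)^{1/2}\big(\|Y\|^2+\|Y\|_F^2/d\big)^{1/2}.$$

A standard Gaussian $p\times q$ matrix has expected norm at most $\sqrt p+\sqrt q$ [DS01]. Rotation invariance and Markov's inequality give the following form.

**Fact 6.** *Let $X,Y$ be fixed matrices with $p$ and $q$ columns, and let $N$ be a noise matrix. With probability at least $0.999$, $\|X^{\mathsf T}NY\|\lesssim\rho(\sqrt p+\sqrt q)\|X\|\|Y\|$.*

### C.2 Random Projections

**Lemma 7.** *For any $s,b\ge1$, $S\sim\mathcal D(s,b)$, and fixed $X,Y$:*

- *(a) $\Pr\big[\|SX\|_F>2\|X\|_F\big]\le e^{-s/2}$.*
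- *(b) $\mathbb E\|X^{\mathsf T}(S^{\mathsf T}S-I)Y\|_F^2\le2\|X\|_F^2\|Y\|_F^2/(sb)$.*

*Proof.* Let $C_1,\dots,C_s$ be the CountSketch blocks, with row choices $h_g(i)$ and signs $\omega_{gi}$.

(a) Assume $\|X\|_F=1$. Given $h_g$, the entries of $C_gX$ are Rademacher sums whose variances add to $1$. So $\|C_gX\|_F^2$ is a convex combination of squares $\zeta^2$ of unit-variance Rademacher sums. The even moments of each $\zeta$ are at most those of a standard Gaussian, so $\mathbb Ee^{\zeta^2/4}\le\sqrt2$. By convexity, $\mathbb E\exp(\|C_gX\|_F^2/4)\le\sqrt2$. Independence and Markov's inequality give
$$\Pr\Big[\sum_g\|C_gX\|_F^2>4s\Big]\le2^{s/2}e^{-s}\le e^{-s/2}.$$

(b) For a column $x$ of $X$ and a column $y$ of $Y$,
$$x^{\mathsf T}(S^{\mathsf T}S-I)y=\frac1s\sum_g\sum_{i<j}\mathbf 1[h_g(i)=h_g(j)]\,\omega_{gi}\omega_{gj}(x_iy_j+x_jy_i).$$
The summands are centered and uncorrelated. The second moment is therefore $(sb)^{-1}\sum_{i<j}(x_iy_j+x_jy_i)^2\le2\|x\|^2\|y\|^2/(sb)$. Sum over $x$ and $y$. ∎

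The accuracy proof uses only the following properties of the sketches.

**Lemma 8.** *Let $S$ be $S_1$, $S_2$, or $S_3$ under either option. Each statement holds with probability at least $0.999$.*

- *(a) For a fixed subspace of dimension at most $t$, all its vectors satisfy $\|x\|\lesssim\|Sx\|$.*
- *(b) For fixed $X$, $\|SX\|\lesssim\nu(X)$.*
- *(c) For fixed $X,Y$ with $d$ columns each, where $k\le d\le t$,*
$$\|X^{\mathsf T}(S_3^{\mathsf T}S_3-I)Y\|_{(k)}\lesssim\sqrt{kd/t}\,\|X\|\|Y\|.$$

*Proof.* Theorem 5 with $d=t$ and $\xi=1/4$ gives $\|X^{\mathsf T}(S^{\mathsf T}S-I)X\|\le\nu(X)^2/4$. This implies (b). It implies (a) on taking $X$ to be an orthonormal basis, since then $\nu(X)^2\le2$.

For (c) under option I, $S_3$ has $st$ rows and sparsity $rs$. Apply Theorem 5 with $\xi=\frac14\sqrt{d/t}\ge\frac1{4r}$, and use $\|\cdot\|_{(k)}\le\sqrt k\,\|\cdot\|$.

Under option II, $S_3$ has at least $t^2/k$ rows. By Lemma 7(b) and Markov's inequality, even the Frobenius norm is $\lesssim(d\sqrt k/t)\|X\|\|Y\|$. This suffices because $d\le t$. ∎

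### C.3 A Linear Algebraic Result

**Lemma 9** (Truncation). *Let $B$ have at least $k$ rows and $k$ columns. There are an integer $d\ge k$ and matrices $P,Q$ with $d$ orthonormal columns each, all depending only on $B$ and $k$, such that for every $E$,*
$$\|B-[B+E]_k\|_F^2\le\Delta_k(B)^2+32\|E\|_{(k)}^2+36\sqrt{k/d}\;\Delta_k(B)\,\|P^{\mathsf T}EQ\|_{(k)} .$$

*Proof.* Fix an SVD of $B$, with singular values $\sigma_1\ge\sigma_2\ge\cdots$ padded by zeros. Let
$$d=k+\#\{j>k:\sigma_j>\sigma_{k+1}/2\}.$$
Let $P,Q$ hold the first $d$ left and right singular vectors. Put $H=[B]_d$ and $\tau=\|B-[B]_k\|_{(k)}$. We have $\tau\le\Delta_k(B)$, $\tau^2\le k\sigma_{k+1}^2$, and $(d-k)\sigma_{k+1}^2\le4\Delta_k(B)^2$. Hence
$$d\tau^2=k\tau^2+(d-k)\tau^2\le5k\,\Delta_k(B)^2. \tag{2}$$

Let $M=[B+E]_k$, $M'=PP^{\mathsf T}MQQ^{\mathsf T}$, and $D=M-[B]_k$. The function
$$f(X)=\|X-M\|_F^2-\|X-[B]_k\|_F^2=\|D\|_F^2-2\langle X-[B]_k,D\rangle$$
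is affine in $X$. We must bound $e:=f(B)$.

By the choice of $d$, the matrix $[B]_k$ is a best rank-$k$ approximation of both $H$ and $2B-H$. So $f(2B-H)\ge0$. Also $\|H-M\|_F^2=\|H-M'\|_F^2+\|M-M'\|_F^2$ and $\operatorname{rank}M'\le k$, so $f(H)\ge\|M-M'\|_F^2$. As $f$ is affine,
$$2e=f(H)+f(2B-H)\ge\|M-M'\|_F^2. \tag{3}$$

Write $a=\|E\|_{(k)}$ and $a'=\|P^{\mathsf T}EQ\|_{(k)}\le a$. Optimality of $M$ gives $f(B+E)\le0$, which can be written in two ways:
$$\|D\|_F^2\le2\langle B-[B]_k+E,D\rangle\qquad\text{and}\qquad e\le2\langle E,D\rangle .$$
The first form and (1) give $\|D\|_F\le2\sqrt2(\tau+a)$. In the second, substitute $D=(M-M')+PP^{\mathsf T}DQQ^{\mathsf T}$ and use (1) and (3):
$$e\le2\sqrt2\,a\sqrt{2e}+2\sqrt2\,a'\|D\|_F\le4a\sqrt e+8a'\tau+8a^2 .$$
Since $4a\sqrt e\le e/2+8a^2$, we get $e\le32a^2+16a'\tau$. Now apply (2). ∎

## D Proof of Theorem 3

Write $\Delta=\Delta_k(A)$.

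Suppose first that $m\le\ell$. Privacy follows from Theorem 4. The space is $O(n\ell)$, and the final SVD takes time $O(n\ell^2)$. By Lemma 9 and Fact 6, the error is at most $\Delta+18\|N\|_{(k)}=\Delta+O(\rho\sqrt{kn})$.

From now on, $t\le\ell<m\le n$.

### D.1 Correctness Proof

We invoke Lemma 8 and Fact 6 eleven times in total, so all the estimates hold together with probability at least $9/10$. In each step we condition on the earlier steps, which are independent of the current $S_i$ and $N_i$. Put
$$B=AV,\qquad \Pi=I-VV^{\mathsf T},\qquad R=A\Pi,$$
so that $A=BV^{\mathsf T}+R$.

**Step (i): the row space.** We show that $\nu(R)\lesssim\theta$.

Let $T=A-[A]_t$. Then $\|T\|_F\le\Delta$ and $\|T\|^2\le\Delta^2/(t-k)$, so $\nu(T)\lesssim\theta$. Write $Z_1=S_1[A]_t+F$, where $F=S_1T+N_1$. Lemma 8(b) and Fact 6 give $\|F\|\lesssim\theta$.

Since $S_1[A]_t$ has rank at most $t$, we have $\|Z_1\Pi\|=\sigma_{t+1}(Z_1)\le\|F\|$. Lemma 8(a), applied to the column space of $[A]_t$, now gives
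$$\|[A]_t\Pi\|\lesssim\|S_1[A]_t\Pi\|\le2\|F\|\lesssim\theta .$$
Therefore $\nu(R)\le\sqrt2\,\|[A]_t\Pi\|+\nu(T)\lesssim\theta$.

**Step (ii): the first estimate.** Let $R_0=A-B_0V^{\mathsf T}$. We show that $\nu(R_0)\lesssim\theta$.

By Lemma 8(a), $W_2$ has full column rank and $\|W_2^\dagger\|\lesssim1$. Since $Z_2=BW_2^{\mathsf T}+RS_2^{\mathsf T}+N_2$,
$$B_0-B=(RS_2^{\mathsf T}+N_2)(W_2^{\mathsf T})^\dagger .$$
This matrix has rank at most $t$. Its norm is $\lesssim\theta$ by Step (i), Lemma 8(b), and Fact 6. The claim follows from $R_0=R-(B_0-B)V^{\mathsf T}$.

**Step (iii): the correction.** We have $Z_3-B_0W_3^{\mathsf T}=R_0S_3^{\mathsf T}+N_3$ and $B-B_0=R_0V$. Hence
$$E:=B_1-B=R_0(S_3^{\mathsf T}S_3-I)V+N_3W_3 .$$
Lemma 8(b) gives $\|W_3\|\lesssim1$ and $\|R_0S_3^{\mathsf T}\|\lesssim\theta$. With Fact 6,
$$\|E\|\le\|R_0S_3^{\mathsf T}\|\|W_3\|+\|R_0\|+\|N_3W_3\|\lesssim\theta. \tag{4}$$

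Take $d,P,Q$ from Lemma 9 for the $m\times t$ matrix $B$. They do not depend on $S_3$ or $N_3$, and $k\le d\le t$. Apply Lemma 8(c) to $R_0^{\mathsf T}P$ and $VQ$, and Fact 6 to $P$ and $W_3Q$. Since $\rho\sqrt t\le\theta$,
$$\|P^{\mathsf T}EQ\|_{(k)}\lesssim\sqrt{kd/t}\;\theta+\rho\sqrt{kd}\lesssim\sqrt{kd/t}\;\theta. \tag{5}$$

**Step (iv): the truncation.** Note that $\Delta_k(B)\le\|B-[A]_kV\|_F\le\Delta\le\sqrt t\,\theta$. Substitute (4) and (5) into Lemma 9. The factors of $d$ cancel, leaving
$$\|B-[B_1]_k\|_F^2\le\|B-[A]_kV\|_F^2+O(k\theta^2).$$
Add $\|R\|_F^2$ to both sides. By the Pythagorean theorem,
$$\|A-[B_1]_kV^{\mathsf T}\|_F^2\le\|A-[A]_kVV^{\mathsf T}\|_F^2+O(k\theta^2)=\Delta^2+\|[A]_k\Pi\|_F^2+O(k\theta^2).$$
The equality holds because $A-[A]_k$ and $[A]_k\Pi$ have orthogonal column spaces.

The matrix $[A]_k\Pi$ is the projection of $R$ onto the top $k$ left singular vectors of $A$. So $\|[A]_k\Pi\|_F^2\le k\|R\|^2\lesssim k\theta^2$. As $k\theta^2\le2\Delta^2/r^2+2\rho^2kn$, we conclude that
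$$\|A-[B_1]_kV^{\mathsf T}\|_F^2\le\big(1+O(1/r^2)\big)\Delta^2+O(\rho^2kn).$$
Choose $c_1$ large and take square roots. This proves part 2. ∎

### D.2 Privacy Proof

Fix neighbors $A,A'$ and let $D=A-A'$, so $\|D\|_F\le1$. By Lemma 7(a), except with probability $3e^{-s/2}\le\delta/4$ over $S_1,S_2,S_3$,
$$\|S_1D\|_F^2+\|DS_2^{\mathsf T}\|_F^2+\|DS_3^{\mathsf T}\|_F^2\le12 .$$
Fix any sketching matrices with this property. Theorem 4 applies to the vector $(Z_1,Z_2,Z_3)$ with $\delta'=\delta/2$, since our $\rho$ allows any $\kappa\le7$. The output is a function of this vector. Averaging over the sketching matrices gives
$$\Pr[\mathfrak M(A)\in\mathcal O]\le e^\varepsilon\Pr[\mathfrak M(A')\in\mathcal O]+\delta/2+\delta/4 .$$
This proves part 1. ∎

### D.3 Space and Running Time

Let $\ell_3\in\{\ell,r^2\ell\}$ be the number of rows of $S_3$. The sketches, the sparse matrices $S_i$, and all intermediate matrices take space $O(n\ell+m\ell_3)$. Initialization and steps 1–4 take time $O(n\ell^2+m\ell_3t)$. The rule for choosing the option ensures $m\ell_3\le n\ell$. Since $\ell=O(k\lambda/\alpha)$, part 3 follows.

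An update costs $O(s)$ under option II and $O(rs)$ under option I. Under option I we have $\mathsf{nn}(A)\le mn\le r^2m^2$, so streaming all the entries costs $O(m^2r^3s)=O(m^2\lambda/\alpha^{3/2})$. This proves the streaming bounds in part 4. Setting $\ell_3=r^2\ell$ gives the bounds for using option II throughout.

**Replacing $\lambda$ by $\log(1/\delta)$.** Nothing is needed when $\delta\le n^{-\Omega(1)}$, because $t\le n$. For general $\delta$ we use the usual device of composing two sketches.

Let $s_0=\lceil2\ln(12/\delta)\rceil\le s$. Replace each $S_i$ of sparsity $s$ by $S_i\Phi_i$, where the $\Phi_i\sim\mathcal D(s_0,\lceil c_3t^2/s_0\rceil)$ are independent and $c_3$ is a large constant. Under option I, leave $S_3$ unchanged, since its cost is already in the $m^2$ term.

Each $\Phi_i$ has $O(t^2+s)$ rows. So a row or column $x$ of $A$ is sketched in time $O(\mathsf{nn}(x)s_0+\ell^2)$, and the extra storage is $O(ns_0+\ell^2)=O(n\ell)$. This gives the claimed time and space.

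For privacy, apply Lemma 7(a) to both factors. The bound $12$ in D.2 becomes $48<7^2$, and the exceptional probability becomes at most $\delta/2$. The argument is otherwise unchanged.

For accuracy, Lemma 7(b) gives, with probability at least $0.999$,
$$\|X^{\mathsf T}(\Phi^{\mathsf T}\Phi-I)Y\|_F\le\frac{\|X\|_F\|Y\|_F}{4t}\le\frac{\nu(X)\nu(Y)}4 .$$
As in the proof of Lemma 8, this shows that $\Phi$ has properties (a)–(c). Since $\mathbb E\|\Phi X\|_F^2=\|X\|_F^2$, Markov's inequality strengthens (b) to $\nu(\Phi X)\lesssim\nu(X)$. Now condition on $\Phi$ and apply Lemma 8 to $S$. For (c), use the identity
$$\Phi^{\mathsf T}S^{\mathsf T}S\Phi-I=(\Phi^{\mathsf T}\Phi-I)+\Phi^{\mathsf T}(S^{\mathsf T}S-I)\Phi .$$
Each of (a)–(c) then holds for $S\Phi$ with probability at least $0.996$. The eleven estimates of D.1 therefore still hold together with probability at least $9/10$. This completes the proof of Theorem 3. ∎
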